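\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\st}[1]{\textup{\textbf{(#1)}}}

\begin{document}

\title[Reductions of the spectral set conjecture]{A short proof of the reductions of the spectral set conjecture to integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 05B45}
\keywords{Fuglede conjecture, spectral, tile, universal spectrum, cyclic group}

\begin{abstract}
Dutkay and Lai showed how the Fuglede conjecture on $\br$ is related to its versions on $\bz$ and $\bz_n$ and to the universal spectrum and universal tiling conjectures. We give a short, self-contained proof of their theorem, in which one chain of implications serves both directions of the conjecture. The main step encodes a family of subsets of $\bz_n$ in a single set of integers, which is a tile exactly when the family has a common tiling set, and is spectral exactly when it has a common spectrum. We also deduce the rationality theorem of Fu and Song from the maximum principle, so no rationality hypothesis is needed.
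\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A bounded measurable set $\Omega\subset\br^d$ of positive measure is \emph{spectral} if $L^2(\Omega)$ has an orthogonal basis of exponentials. It is a \emph{tile} if some of its translates partition $\br^d$ up to a null set. The following conjecture was made in \cite{Fug74}.

\begin{conjecture}[Fuglede]
The spectral sets are exactly the tiles.
\end{conjecture}

Both directions fail for $d\ge3$ \cite{Tao04,M05,KM06a,KM06b,FMM06}, and counterexamples for $d=2$ are given in the preprint \cite{Z26}. On the line, the problem is usually approached through cyclic groups. This is justified by a theorem of Dutkay and Lai \cite{DL14}, which also covers the universal conjectures originating in \cite{LW97,PW01}. Our purpose is to simplify its proof.

\begin{definition}
Let $G$ be $\br$, $\bz$ or $\bz_n$, and let $A\subset G$ be bounded and of positive Haar measure. A \emph{tiling set} of $A$ is a set $T\subset G$ with $\sum_{t\in T}\chi_A(x-t)=1$ for a.e.\ $x$. A \emph{spectrum} of $A$ is a set of characters of $G$ that forms an orthogonal basis of $L^2(A)$. We call $A$ a \emph{tile} if it has a tiling set, and \emph{spectral} if it has a spectrum.
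\end{definition}

These are the statements to be compared. A statement about $\bz_n$ is always meant for all $n$.

\medskip
\st{T-S($G$)}. All tiles in $G$ are spectral.

\smallskip
\st{S-T($G$)}. All spectral sets in $G$ are tiles.

\smallskip
\st{USC($G$)}. Finitely many subsets of $G$ with a common tiling set always have a common spectrum.

\smallskip
\st{UTC($G$)}. Finitely many subsets of $G$ with a common spectrum always have a common tiling set.

\smallskip
\st{Strong T-S($\bz$)}. Let $A\subset\bz$ be finite and let $k$ be a positive integer. If $A+[0,1)$ has a tiling set inside $k\bz$, then it has a spectrum with period $1/k$.

\smallskip
\st{Strong S-T($\bz$)}. Let $A\subset\bz$ be finite. If $A+[0,1)$ has a spectrum with minimal period $1/N$, then it has a tiling set inside $N\bz$.

\begin{theorem}\label{main}
\textup{(i)} The following six statements are equivalent:
\begin{center}
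\st{T-S($\br$)}, \st{T-S($\bz$)}, \st{T-S($\bz_n$)},\\
\st{USC($\bz$)}, \st{USC($\bz_n$)}, \st{Strong T-S($\bz$)}.
\end{center}

\textup{(ii)} The following six statements are equivalent:
\begin{center}
\st{S-T($\br$)}, \st{S-T($\bz$)}, \st{S-T($\bz_n$)},\\
\st{UTC($\bz$)}, \st{UTC($\bz_n$)}, \st{Strong S-T($\bz$)}.
\end{center}
\end{theorem}

This contains all four parts of \cite[Theorem 1.3]{DL14}. There, the passage from \st{S-T($\bz_n$)} back to $\bz$ and $\br$ assumes that spectral sets of measure one have rational spectra. Fu and Song \cite{FS26} have since proved this assumption, and Li and Shi \cite{LS26} derive it again from a theorem on weak tilings. Thus Theorem \ref{main} is known, and only the proof is new.

The existing proof treats the two directions separately. It quotes the equivalences of Farkas, Matolcsi and M\'ora on finite groups \cite{FMM06}, the transfer theorems from $\bz_n$ to $\bz$ \cite{M05,KM06a}, a decomposition lemma of Coven and Meyerowitz \cite{CM99}, the two main theorems of Dutkay and Jorgensen \cite{DJ13}, and the structure theorems for tilings and spectra on the line \cite{LW96,KL96,IK13}.

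We treat both directions together. One construction, Proposition \ref{encode}, takes the place of the finite group equivalences and the transfer theorems. It combines the weighted layers of \cite{FMM06} with the periodic repetition of \cite{Tao04,M05,KM06a}, and it is checked by counting. The decomposition lemma and the two theorems of \cite{DJ13} are then not needed. For rationality we keep the Galois argument of \cite{FS26}, but replace its analytic part by the maximum principle. Finally, we include short proofs of the structure theorems, so that only textbook results are quoted.

\begin{remark}
The conditions (T1) and (T2) of Coven and Meyerowitz imply that a finite set of integers is both a tile \cite{CM99} and spectral \cite{L02}. So Theorem \ref{main} also gives the last main result of \cite{DL14}: if all integer tiles, or all spectral sets of integers, satisfy these conditions, then the corresponding direction of the conjecture holds on $\br$. A proof of (T2) for tiles is announced in \cite{P26}. We make no use of it.
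\end{remark}

Section 2 contains the tools for passing from $\br$ to $\bz$ and from $\bz$ to $\bz_n$. Section 3 gives the construction and proves Theorem \ref{main}. Section 4, which is independent of the rest, proves the structure theorems.

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$, and identify the duals of $\bz$ and $\bz_n$ with $\br/\bz$ and $\frac1n\bz/\bz$. For a finite set $A$ in either group, put $\widehat A(\xi)=\sum_{a\in A}e(a\xi)$. A spectrum of $A$ is then a set of $\#A$ characters such that $\widehat A$ vanishes at the difference of any two distinct ones. Translates of spectra and of tiling sets are again spectra and tiling sets. Throughout, $\Omega\subset\br$ is bounded and measurable, with $|\Omega|>0$.

The structure theorems are used only in the following form. Part (i) is due to Iosevich and Kolountzakis \cite{IK13}, and part (ii) to Lagarias and Wang \cite{LW96} and Kolountzakis and Lagarias \cite{KL96}. Both are proved in Section 4.

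\begin{theorem}\label{structure}
\textup{(i)} Every spectrum of $\Omega$ is periodic.

\textup{(ii)} Every tiling set of $\Omega$ that contains $0$ lies in $h\bz$ for some $h>0$.
\end{theorem}

For $h>0$ and $x\in[0,h)$, let $\Omega_x=\{j\in\bz:x+hj\in\Omega\}$. Let $\mathcal F_h$ be the family of sets that occur as $\Omega_x$ for a set of $x$ of positive measure. It is finite because $\Omega$ is bounded. The next two lemmas are standard; see \cite{DJ13,KM06a,DL14}.

\begin{lemma}\label{fiber}
\textup{(i)} For $T\subset\bz$, the set $hT$ is a tiling set of $\Omega$ if and only if $T$ is a common tiling set of $\mathcal F_h$.

\textup{(ii)} For nonempty $\Gamma\subset[0,1)$, the set $h^{-1}(\Gamma+\bz)$ is a spectrum of $\Omega$ if and only if $\Gamma$ is a common spectrum of $\mathcal F_h$.
\end{lemma}

\begin{proof}
Rescale so that $h=1$. Part (i) follows from $\chi_\Omega(x+j-t)=\chi_{\Omega_x}(j-t)$. For $g\in L^2(\Omega)$, $\gamma\in\Gamma$ and $l\in\bz$, we have
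\[
\int_\Omega g(y)e(-(\gamma+l)y)\,dy=\int_0^1e(-(\gamma+l)x)\sum_{j\in\Omega_x}g(x+j)e(-\gamma j)\,dx .
\]
By uniqueness of Fourier coefficients, $g$ is orthogonal to all the exponentials of the class $\gamma+\bz$ if and only if the inner sum vanishes a.e. Hence $\Gamma+\bz$ is complete on $\Omega$ if and only if $\Gamma$ is complete on each member of $\mathcal F_1$. Taking $g(y)=e(\gamma'y)$, we see that distinct classes are orthogonal if and only if $\Gamma$ is orthogonal on each member. Taking $g(y)=e(\gamma y)$, we see that each class is itself orthogonal if and only if $\#\Omega_x$ is a.e.\ constant. These three conditions together say that $\Gamma$ is a common spectrum.
\end{proof}

\begin{lemma}\label{thicken}
A finite set $A\subset\bz$ is a tile (is spectral) in $\bz$ if and only if $\Omega=A+[0,1)$ is a tile (is spectral) in $\br$.
\end{lemma}

\begin{proof}
Here $\mathcal F_1=\{A\}$, so Lemma \ref{fiber} gives the ``only if'' part. If $T$ is a tiling set of $\Omega$, then for a.e.\ $x$ we have $\sum_{t\in T}\chi_A(j+\lfloor x-t\rfloor)=1$ for all $j\in\bz$. So the integers $-\lfloor x-t\rfloor$ form a tiling set of $A$.

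Let $\Lambda$ be a spectrum of $\Omega$. Two distinct frequencies are orthogonal on $\Omega$ exactly when their difference is an integer or a zero of $\widehat A$. Thus $\Lambda+\bz$ is orthogonal, and completeness gives $\Lambda+\bz=\Lambda$. Now apply Lemma \ref{fiber}.
\end{proof}

Next comes the theorem of Fu and Song. The reduction to equality of moduli is theirs. They prove that equality with Schur products of matrices built from the kernel $\sinh(tx)/\sinh(Tx)$. This kernel is the Fourier transform of a harmonic measure, and the proof below can be read as a direct form of their argument.

\begin{proposition}[\cite{FS26}]\label{rational}
If $\Gamma$ is a spectrum of a finite set $A\subset\bz$ and $0\in\Gamma$, then $\Gamma\subset\bq/\bz$.
\end{proposition}

\begin{proof}
Assume $\min A=0$ and put $s=\#A$. Let $z_1=1,z_2,\dots,z_s$ be the numbers $e(\gamma)$, $\gamma\in\Gamma$. For $j\geq2$, $z_j$ is a root of $\sum_{a\in A}x^a$, so all the $z_j$ are algebraic integers. By Kronecker's theorem, an algebraic integer whose conjugates all have modulus $1$ is a root of unity. It therefore suffices to show, for each automorphism $\sigma$ of $\overline\bq$, that the numbers $\sigma(z_j)$ have equal moduli.

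Divide these numbers by one of largest modulus, and call the results $w_j$. Then $0<|w_j|\le1$, and some $w_j$ equals $1$. The matrix $s^{-1/2}(z_j^a)$ is unitary, so $\sum_jz_j^{a-b}=0$ for distinct $a,b\in A$. Hence also
\begin{equation}\label{powers}
\sum_{j=1}^sw_j^{a-b}=0\qquad(a,b\in A,\ a\neq b).
\end{equation}
Suppose that $r=\min_j|w_j|<1$. On the annulus $r\le|z|\le1$, consider the harmonic functions
\[
\omega(z)=1-\frac{\log|z|}{\log r},\qquad
u(z)=s\,\omega(z)+\sum_{\substack{a,b\in A\\ a\ne b}}\frac{z^{a-b}-r^{2(a-b)}\,\bar z^{\,b-a}}{1-r^{2(a-b)}} .
\]
We have $u=0$ on $|z|=r$, and $u=|\sum_{a\in A}z^a|^2$ on $|z|=1$. By the maximum principle, $u$ is real and nonnegative. Since $0\le\omega\le1$ and $\omega$ vanishes at some $w_j$, equation \eqref{powers} and its complex conjugate give
\[
s^2=u(1)\le\sum_ju(w_j)=s\sum_j\omega(w_j)\le s(s-1),
\]
a contradiction.
\end{proof}

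We will use the following observation twice. Let $A\subset\{0,\dots,M-1\}$ be nonempty and let $v$ be a function on $\bz$. Then
\begin{equation}\label{recur}
\chi_A*v=0\ \text{ and }\ v=0\text{ on $M$ consecutive integers}\ \Longrightarrow\ v=0.
\end{equation}
Indeed, $\chi_A*v=0$ is a recurrence of order less than $M$ that can be run in both directions.

\begin{lemma}\label{reduce}
Suppose that finitely many finite sets $A_i\subset\bz$ have a common tiling set (a common spectrum). Then for some $n$, reduction modulo $n$ is injective on each $A_i$, and the images have a common tiling set (a common spectrum) in $\bz_n$.
\end{lemma}

\begin{proof}
We may assume that all the $A_i$ lie in $\{0,\dots,M-1\}$. Let $T$ be a common tiling set. Following Newman \cite{N77}, we note that $\chi_T$ shows the same pattern on two different blocks of $M$ consecutive integers. If $d>0$ is the shift between them, then \eqref{recur}, with $v=\chi_T-\chi_{T+d}$, gives $T=T+d$. Take $n=dM$. A common spectrum, translated so as to contain $0$, lies in some $\frac1d\bz/\bz$ by Proposition \ref{rational}. Again take $n=dM$.
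\end{proof}

\section{The conjectures on $\bz_n$, $\bz$ and $\br$}

The following proposition is the main step.

\begin{proposition}\label{encode}
Let $A_0,\dots,A_{m-1}\subset\bz_n$ have the same cardinality $s\ge1$. There is a finite set $S\subset\bz$ with these two properties.

\textup{(i)} $S$ is spectral in $\bz$ if and only if the $A_i$ have a common spectrum.

\textup{(ii)} $S$ is a tile in $\bz$ if and only if the $A_i$ have a common tiling set.
\end{proposition}

\begin{proof}
Consider the $n$ polynomials $P_\xi(y)=\sum_i\widehat{A_i}(\xi)y^i$, $\xi\in\frac1n\bz/\bz$. Choose a positive multiple $b$ of $n$ that is not a root of any nonzero one among them. Let $C_0,\dots,C_{q-1}$ be a list in which $A_i$ is entered $b^i$ times. Then $q=1+b+\dots+b^{m-1}$ is coprime to $n$. Put $M=nq$, $k=2M+1$, $N=kM$, and define
\[
S=\{x\in\bz:\ 0\le x<N,\ \ x\bmod n\in C_{x\bmod q}\}.
\]
Thus $S=S_0+M\{0,\dots,k-1\}$, where $S_0=S\cap[0,M)$ corresponds to $\bigcup_jC_j\times\{j\}$ under $\bz_M\cong\bz_n\times\bz_q$. In particular $\#S=sqk$, and
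\begin{equation}\label{factor}
\widehat S(\xi)=\widehat{S_0}(\xi)\sum_{l=0}^{k-1}e(lM\xi).
\end{equation}
For $\xi\in\frac1n\bz$ we have $\widehat S(\xi)=kP_\xi(b)$. So, by the choice of $b$,
\begin{equation}\label{zeros}
\xi\in\tfrac1n\bz\ \text{ and }\ \widehat S(\xi)=0\ \Longrightarrow\ \widehat{A_i}(\xi)=0\text{ for all }i.
\end{equation}

(i) Let $\Gamma$ be a common spectrum. We claim that the $sqk$ characters
\[
\gamma+\frac jq+\frac lN\qquad(\gamma\in\Gamma,\ 0\le j<q,\ 0\le l<k)
\]
are mutually orthogonal on $S$. If two of them have different $l$, the last factor in \eqref{factor} vanishes at their difference. Otherwise the difference is $\alpha+\beta$ with $\alpha\in\Gamma-\Gamma$ and $\beta\in\frac1q\bz/\bz$, not both zero, and
\[
\widehat{S_0}(\alpha+\beta)=\sum_{j=0}^{q-1}e(j\beta)\widehat{C_j}(\alpha)=0 .
\]
So $S$ is spectral.

Conversely, let $\Lambda$ be a spectrum of $S$ containing $0$. By \eqref{factor}, each point of $\Lambda$ outside $\frac1N\bz/\bz$ is a zero of $\widehat{S_0}$, and there are fewer than $M$ such zeros. Hence $\frac1N\bz/\bz$ contains more than $sqk-M>(s-1)qk$ points of $\Lambda$. This group consists of $qk$ cosets of $\frac1n\bz/\bz$, so one coset contains $s$ points of $\Lambda$. By \eqref{zeros}, a translate of these $s$ points is a common spectrum of the $A_i$.

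(ii) Let $T$ be a common tiling set, and let $T_0\subset\{0,\dots,M-1\}$ correspond to $T\times\{0\}\subset\bz_n\times\bz_q$. The sums of $S_0$ and $T_0$ cover each residue modulo $M$ once, so those of $S$ and $T_0$ cover each residue modulo $N$ once. Thus $T_0+N\bz$ is a tiling set of $S$.

Conversely, let $T$ be a tiling set of $S$, and put $v=\chi_T-\chi_{T+N}$. Convolving the identity $\chi_{S_0}-\chi_{S_0+N}=\chi_S-\chi_{S+M}$ with $\chi_T$ gives $\chi_{S_0}*v=0$. No two points of $T$ differ by $lM$ with $0<l<k$, because $S$ meets $S+lM$. So each of $T$ and $T+N$ has at most $M$ points in $[0,N)$. As $[0,N)$ consists of $2M+1$ blocks of length $M$, the function $v$ vanishes on one of them. By \eqref{recur}, $T=T+N$.

Put $T_0=T\cap[0,N)$. The sums of $S$ and $T_0$ cover each residue modulo $N$ once. Hence $s\,\#T_0=n$, and $\widehat S\,\widehat{T_0}$ vanishes at every nonzero $\xi\in\frac1n\bz/\bz$. By \eqref{zeros}, so does $\widehat{A_i}\,\widehat{T_0}$. Fourier inversion on $\bz_n$ now shows that the sums of $A_i$ and $T_0$ cover each residue modulo $n$ once, for every $i$.
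\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For part (i), let a \emph{P-set} of $A$ mean a tiling set of $A$, and a \emph{Q-set} a spectrum. For part (ii), exchange the two meanings. In the order listed in the theorem, denote the six statements by
\[
(\br),\quad(\bz),\quad(\bz_n),\quad(U\bz),\quad(U\bz_n),\quad(\mathrm{Strong}).
\]
We prove
\[
(\bz)\Rightarrow(U\bz_n)\Rightarrow
\begin{cases}
(\bz_n)\Rightarrow(\bz),\\
(U\bz)\Rightarrow(\br)\Rightarrow(\bz),\\
(U\bz)\Rightarrow(\mathrm{Strong})\Rightarrow(\bz).
\end{cases}
\]

$(\bz)\Rightarrow(U\bz_n)$. Subsets of $\bz_n$ with a common P-set have equal cardinalities. The set $S$ of Proposition \ref{encode} then has a P-set, hence a Q-set. So the given sets have a common Q-set.

$(U\bz_n)\Rightarrow(\bz_n)$ is the case of a family with one member.

$(U\bz_n)\Rightarrow(U\bz)$ and $(\bz_n)\Rightarrow(\bz)$. By Lemma \ref{reduce}, a family in $\bz$ with a common P-set reduces injectively to such a family in some $\bz_n$. There it has a common Q-set. This lifts to $\bz$: a spectrum is left unchanged, and a tiling set is extended periodically. The second implication is the same argument for a single set.

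$(U\bz)\Rightarrow(\br)$ and $(U\bz)\Rightarrow(\mathrm{Strong})$. Call a tiling set in $\br$ \emph{$h$-adapted} if it lies in $h\bz$, and call a spectrum $h$-adapted if it has period $1/h$. By Lemma \ref{fiber} and $(U\bz)$, applied to $\mathcal F_h$, a set $\Omega$ with an $h$-adapted P-set has an $h$-adapted Q-set. This contains $(\mathrm{Strong})$. It also gives $(\br)$, since by Theorem \ref{structure} every P-set has a translate that is $h$-adapted for some $h$.

$(\br)\Rightarrow(\bz)$ and $(\mathrm{Strong})\Rightarrow(\bz)$. If $A\subset\bz$ has a P-set, then $A+[0,1)$ has a $1$-adapted P-set by Lemma \ref{fiber}. In the spectral case this is a discrete set with period $1$, so it has a minimal period $1/N$. Either hypothesis therefore gives a Q-set of $A+[0,1)$, and Lemma \ref{thicken} gives one of $A$.
\end{proof}

\section{Periodicity of spectra and tilings}

In this section we prove Theorem \ref{structure}. Let $X$ be a spectrum or a tiling set of $\Omega$, and put $f=|\Omega|^{-2}|\widehat{\chi_\Omega}|^2$ or $f=\chi_\Omega$ accordingly. Then $f\geq0$, $0<\int f<\infty$, and
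\begin{equation}\label{level}
\sum_{t\in X}f(x-t)=1\quad\text{a.e.}
\end{equation}
For a spectrum, this is Parseval's identity for $y\mapsto e(xy)$.

The nonzero differences of $X$ are zeros of $\widehat{\chi_\Omega}$, or of $t\mapsto|\Omega\cap(\Omega+t)|$. Both functions are continuous and nonzero at $0$, so $X$ is $\rho$-separated for some $\rho>0$. For every $\rho$-separated set $Y$ and every $c\in\br$,
\[
\int_c^{c+\rho}\sum_{t\in Y,\ |t-c|>R}f(x-t)\,dx\le\int_{|y|>R-\rho}f(y)\,dy,
\]
and the right side tends to $0$ as $R\to\infty$. This has two consequences. First, $X$ meets every sufficiently long interval, so it is a two-sided sequence with bounded gaps. Second, we can take limits of translates. Given $t_i\in X$, list $X-t_i$ in increasing order as $(x_{ij})_{j\in\bz}$, with $x_{i0}=0$. Along a subsequence, $x_{ij}\to x_j$ for every $j$. The set $\{x_j\}$ is $\rho$-separated, and it satisfies \eqref{level} by the tail bound and the continuity of translation in $L^1$.

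\begin{lemma}\label{gaps}
The gaps of $X$ take only finitely many values.
\end{lemma}

\begin{proof}
The gaps of a spectrum are zeros of the entire function $\widehat{\chi_\Omega}$ in a bounded interval, so this case is clear.

Let $X$ be a tiling set. Translate $\Omega$ so that its essential infimum is $0$, and let $L$ be its essential supremum. Suppose that there are points $t_i\in X$ followed by pairwise distinct gaps. Pass to a limit as above; we may assume $x_{i1}\ne x_1$ for all $i$. Put $I=(0,L+x_1)$ and $J=\{j:-L<x_j<L+x_1\}$. The set $J$ is finite and contains $0$ and $1$. For $j\in J$, the sets $\Omega+x_j$ are essentially disjoint, and each meets $I$ in positive measure.

Let $\eta_i=\max_{j\in J}|x_{ij}-x_j|>0$. Along a further subsequence, $(x_{ij}-x_j)/\eta_i\to c_j$ for $j\in J$, where $c_0=0$ and $\max_j|c_j|=1$. Let $\varphi$ be smooth with compact support in $I$. For large $i$, only the indices in $J$ contribute to either tiling on this support, so
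\[
\sum_{j\in J}\int_\Omega\varphi(y+x_{ij})\,dy=\int\varphi=\sum_{j\in J}\int_\Omega\varphi(y+x_j)\,dy .
\]
Subtract, divide by $\eta_i$ and let $i\to\infty$. We get $\int\varphi'\sum_{j\in J}c_j\chi_{\Omega+x_j}=0$. Hence $\sum_{j\in J}c_j\chi_{\Omega+x_j}$ is a.e.\ constant on $I$. So all the $c_j$ are equal, a contradiction.
\end{proof}

The next argument is that of \cite{IK13}; see also \cite[Theorem 5.1]{KL16}. It uses two classical facts. If $f\in L^1$, $u\in L^\infty$ and $f*u=0$, then the distribution $\widehat u$ is supported in the zero set of $\widehat f$ (Wiener; see \cite[Theorem 9.3]{R91}). If a nonzero $L^2$ function vanishes on a half-line, then its Fourier transform is nonzero a.e.\ (the uniqueness theorem for $H^2$).

\begin{lemma}\label{periodic}
The set $X$ is periodic.
\end{lemma}

\begin{proof}
First let $Y,Y'$ be $\rho$-separated solutions of \eqref{level} that agree on $(-\infty,0]$. We show that $Y=Y'$. For $\psi$ continuous with compact support, put
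\[
u(x)=\sum_{t\in Y}\psi(x-t)-\sum_{t\in Y'}\psi(x-t).
\]
This function is bounded, vanishes on a half-line, and satisfies $f*u=0$. Since $\widehat f(0)\ne0$, $\widehat u$ vanishes near $0$. Take a nonzero Schwartz function $\varphi$ with $\widehat\varphi$ supported close enough to $0$. Then $u\varphi\in L^2$ vanishes on a half-line and its Fourier transform vanishes near $0$, so $u\varphi=0$. As $\varphi$ is entire, $u=0$. Since $\psi$ was arbitrary, $Y=Y'$.

It follows that, for some $r$, any $r$ consecutive gaps of $X$ determine the next one. Otherwise, for each $r$ there would be points $t_r,t_r'\in X$ preceded by the same $r$ gaps and followed by different gaps. By Lemma \ref{gaps}, limits of $X-t_r$ and $X-t_r'$ along a common subsequence would be distinct, although they agree on $(-\infty,0]$. By symmetry, for large $r$, any $r$ consecutive gaps also determine the previous one. Some block of $r$ gaps occurs twice, so $X$ is periodic.
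\end{proof}

It remains to place a tiling set in a lattice. For this we use Tijdeman's dilation argument, in the form given in \cite[Lemma 3.1]{CM99}. It was applied to measurable tilings in \cite{GGRT}.

\begin{proof}[Proof of Theorem \ref{structure}]
Part (i) is Lemma \ref{periodic}. For (ii), that lemma lets us rescale so that $X=\{t_1,\dots,t_d\}+\bz$, with $t_1=0$ and the $t_i$ distinct modulo $1$. We must show that the $t_i$ are rational.

On $\br/\bz$, put $u(x)=\sum_{l\in\bz}\chi_\Omega(x+l)$ and $\nu_r=\sum_i\delta_{rt_i}$. Then $u*\nu_1=1$ a.e. Suppose that $u*\nu_r=1$ a.e., and let $p$ be a prime not dividing $d$. The multinomial theorem gives $\nu_r^{*p}\equiv\nu_{rp}\pmod p$, whence
\[
u*\nu_{rp}\equiv u*\nu_r^{*p}=d^{p-1}\equiv1\pmod p\quad\text{a.e.}
\]
The left side is a nonnegative integer-valued function with integral $1$, so it equals $1$ a.e. By induction, $u*\nu_r=1$ a.e.\ for every positive $r$ coprime to $d$. In particular,
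\[
\int_0^1u(x)u(x-rt_i)\,dx=0\qquad(i\ge2,\ \ r=1,1+d,1+2d,\dots).
\]
If $t_i$ were irrational, these points $rt_i$ would be dense in $\br/\bz$. Continuity of translation in $L^2$ would then give $\int u^2=0$, which is false.
\end{proof}

\end{document}
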